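\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \RR{\mathbb R}
\def \QQ{\mathbb Q}
\def \C{\mathcal C}
\def \W{\widetilde{W}}
\def \xx{\mathbf x}
\def \indic#1{\mathbf 1_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Brownian motion in a planar domain]{Brownian motion conditioned to stay in a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian motion conditioned to stay in an arbitrary planar domain of finite area as its starting point tends to the boundary. There is an explicit critical duration: below it the path gets trapped near the boundary, and above it we characterize convergence by means of the Green function. The same method characterizes intrinsic ultracontractivity for all planar domains of finite area, and in geometric terms for all simply connected planar domains. In dimension three or more, we show that intrinsic ultracontractivity is not preserved by linear maps.
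\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our aim is to decide, for a planar domain with an arbitrarily rough boundary, whether Brownian motion conditioned to stay in it can be started from the boundary, and whether it forgets its starting point uniformly. The second question is the classical problem of intrinsic ultracontractivity. Both are governed by a critical duration which can be read off the Green function.

Let $W_x$ be the law of Brownian motion started at $x$, on the space $\C_\infty$ of continuous paths with the topology of locally uniform convergence, and let $X$ be the coordinate process. For a domain (a connected open set) $U$ with exit time $\tau$, put
$$\W^U_{x,t}(*)=W_x(*\,\vert\,\tau>t)\;,\qquad x\in U,\ t>0\;.$$
Garbit~\cite{Gar09} asked when these laws converge as $x$ tends to a point $x_0\in\partial U$. As in his paper, the convergence is called \textit{neat} if the limit path lies in $U$ at all times in $(0,t]$.

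Let $G$ be the Green function of $U$. Fix $o\in U$ and set
$$g(x)=G(x,o)\;,\qquad K_x(y)=G(x,y)/g(x)\;.$$
Write $\lambda(V)$ for the bottom of the Dirichlet spectrum of $-\frac12\Delta$ in an open set $V$. The \textit{critical duration} of a sequence $\xx=(x_n)$ of points of $U\setminus\{o\}$ converging to $x_0$ is
\begin{equation}\label{tstar}
t_*(\xx)=\limsup_{k\to\infty}\ \sup_n\ \frac{k}{\lambda(\{K_{x_n}>e^k\})}\;.
\end{equation}
Roughly speaking, the set in the denominator is $e^k$ times easier to reach from $x_n$ than $o$ is, and waiting there for a time $t$ costs $e^{-\lambda t}$. Let $W^g_x$ be the law of Brownian motion conditioned to reach $o$ before leaving $U$. We say that $\xx$ is \textit{direct} if this process gets well inside $U$ before it moves away from $x_0$, that is, if for every $\epsilon>0$
\begin{equation}\label{direct}
\inf_{L}\ \limsup_{n\to\infty}\ W^g_{x_n}\big(X\mbox{ leaves }B(x_0,\epsilon)\mbox{ before it hits }L\big)=0\;,
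\end{equation}
where $L$ runs over the compact subsets of $U$.

\begin{theorem}\label{mainthm}
Let $U\subset\RR^2$ be a domain of finite area and let $x_n\to x_0\in\partial U$.
\begin{enumerate}
\item[(i)] If $t>t_*(\xx)$, the laws $\W^U_{x_n,t}$ converge weakly if and only if the Martin kernels $K_{x_n}$ converge pointwise and $\xx$ is direct. The convergence is then neat, and the entrance law of the limit is given by~\eqref{entrance}.
\item[(ii)] If $t<t_*(\xx)$, there is a subsequence along which the $\W^U_{x_n,t}$-probability of hitting any given compact subset of $U$ before time $t$ tends to $0$. In particular, there is no neat convergence.
\end{enumerate}
\end{theorem}

Let $\delta(x)$ be the distance from $x$ to $\partial U$. Let $\kappa(x)$ be the quasi-hyperbolic distance from $o$ to $x$, namely the infimum of $\int ds/\delta$ over the curves joining them in $U$.

\begin{corollary}\label{jordan}
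Let $U$ be the interior of a Jordan curve, let $x_0\in\partial U$, and put $\Theta=\limsup_{x\to x_0}\delta(x)^2\kappa(x)$. There is an absolute constant $C$ such that, as $x\to x_0$, the law $\W^U_{x,t}$ converges neatly if $t>C\Theta$ and does not if $t<\Theta/C$. Thus it converges neatly for every $t>0$ if and only if $\Theta=0$.
\end{corollary}

For example, $\Theta=0$ in a John domain, whereas $\Theta=\infty$ at an accumulation point of small rooms entered through sufficiently narrow doors.

Following Davies and Simon~\cite{DS84}, a domain is \textit{intrinsically ultracontractive} if it has a Dirichlet ground state $\varphi\in L^2$ and its heat kernel satisfies $p(t,x,y)\leq C_t\,\varphi(x)\varphi(y)$ for every $t>0$. Put
$$U_k=\{g<e^{-k}\}\;,\qquad t_U=\limsup_{k\to\infty}\frac{k}{\lambda(U_k)}\;,\qquad \beta(t)=\sup_{x\in U}\frac{W_x(\tau>t)}{g(x)}\;.$$

\begin{theorem}\label{iuthm}
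Let $U\subset\RR^2$ be a domain of finite area. Then $\beta(t)$ is finite for $t>t_U$ and infinite for $t<t_U$. Moreover:
\begin{enumerate}
\item[(i)] $U$ is intrinsically ultracontractive if and only if $t_U=0$;
\item[(ii)] as $t\to\infty$, the law of $X_t$ under $\W^U_{x,t}$ converges in total variation to $\varphi(y)\,dy/\int\varphi$, uniformly in $x\in U$, if and only if $t_U<\infty$.
\end{enumerate}
\end{theorem}

The criterion becomes geometric as soon as Hardy's inequality
\begin{equation}\label{hardy}
\int_U\frac{\psi^2}{\delta^2}\leq c_H\int_U\vert\nabla\psi\vert^2\;,\qquad \psi\in H^1_0(U)\;,
\end{equation}
holds. By Ancona~\cite{Anc86}, it holds under a uniform capacity density condition on the complement, and with $c_H=16$ in every simply connected planar domain other than $\RR^2$.

\begin{corollary}\label{geom}
If $U\subset\RR^2$ has finite area and satisfies~\eqref{hardy}, then $t_U$ is comparable to $\limsup_{\kappa(x)\to\infty}\delta(x)^2\kappa(x)$. In particular, $U$ is intrinsically ultracontractive if and only if $\delta(x)^2\kappa(x)\to0$ as $\kappa(x)\to\infty$.
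\end{corollary}

For simply connected domains, no assumption on the area is needed. Let $\rho$ be the hyperbolic distance of curvature $-1$.

\begin{theorem}\label{scthm}
A simply connected domain $U\subsetneq\RR^2$ is intrinsically ultracontractive if and only if
\begin{enumerate}
\item[(a)] $\delta(x)^2\rho(o,x)\to0$ as $\rho(o,x)\to\infty$, and
\item[(b)] $\int_{\{\rho(o,z)>R\}}e^{-2\rho(z,\gamma)}\,dz\to0$ as $R\to\infty$, uniformly over the hyperbolic geodesic rays $\gamma$ issued from $o$.
\end{enumerate}
\end{theorem}

The hypotheses and the criterion of Corollary~\ref{geom} are invariant under bi-Lipschitz maps. Our last result shows that no criterion with this invariance can exist in higher dimensions.

\begin{theorem}\label{highdim}
For every $d\geq3$ there are a domain $U\subset\RR^d$ of finite volume and an invertible linear map $\Phi$ such that $U$ is intrinsically ultracontractive and $\Phi U$ is not. The complement of $U$ fills a fixed fraction of every ball of radius at most $1$ centered on $\partial U$.
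\end{theorem}

The convergence of the conditioned laws was proved by Durrett, Iglehart and Miller~\cite{DIM77} for a half-line, by Shimura~\cite{Shi85} for a wedge, and by Garbit~\cite{Gar09} at smooth convex boundary points and at the vertex of a smooth convex cone. Excursion laws issued from the Martin boundary are studied by Burdzy~\cite{Bur87}. The local behavior of $p(s,x_n,y)/g(x_n)$, which is our Lemma~\ref{local}, is close to results of Ba\~nuelos and Davis~\cite{BD89} and of M\'endez-Hern\'andez and Murata~\cite{MM09}. The new point in Theorem~\ref{mainthm} is the control of the total mass, which is where the critical duration comes from.

Many sufficient conditions for intrinsic ultracontractivity are known. Besides~\cite{DS84}, let us mention Bass and Burdzy~\cite{BB92}; Ba\~nuelos~\cite{Ban91}, who assumes a capacity condition and $\kappa=O(\delta^{-b})$ with $b<2$; and Aikawa~\cite{Aik15}, whose condition amounts to $\sum_k1/\lambda(U_k)<\infty$. Ba\~nuelos and Davis~\cite{BD92} found a characterization for planar domains bounded by graphs, and M\'endez-Hern\'andez~\cite{Men00} pursued the problem for wider classes of domains. Conditions on $\delta^2\kappa$ come from this line of work, and their necessity is the easy half of our statements. To our knowledge, no characterization was available for general planar domains, even bounded and simply connected ones. We leave two questions open: the borderline case $t=t_*(\xx)$, and the analog of Theorem~\ref{mainthm} in dimension $d\geq3$.

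Section~\ref{basic} collects standard facts on killed Brownian motion. Section~\ref{areasec} proves the \textit{area estimate} (Lemma~\ref{area}), on which the results for domains of finite area rest. It strengthens the lifetime inequality of Cranston and McConnell~\cite{CM83} to a bound on exponential moments, valid up to any fixed fraction of the principal eigenvalue. We apply it to intrinsic ultracontractivity in Section~\ref{iusec} and to the convergence problem in Section~\ref{convsec}. Theorem~\ref{highdim} is proved in Section~\ref{highsec}.

\subsubsection*{Notations}
We write $\mu(f)$ for the expectation of $f$ under $\mu$, and $\mu(A;f)$ for $\mu(\indic{A}f)$. The exit time from an open set $V$ is $\tau_V=\inf\{s\geq0:X_s\notin V\}$, and $T_L$ is the hitting time of $L$. The heat kernel, semigroup and Green function of Brownian motion killed outside $V$ are $p^V$, $P^V_s$ and $G_V$. They are extended by zero outside $V$, and the letter $V$ is dropped when $V=U$. The area of $V$ is $\vert V\vert$. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

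\section{Basic facts about killed Brownian motion}\label{basic}

\subsection{Exit times}

\begin{lemma}\label{tail}
Let $V\subset\RR^d$ be open, with $\lambda=\lambda(V)>0$. Then $\sup_xW_x(\tau_V>s)\geq e^{-\lambda s}$. If $\eta\in(0,1)$ and $0\leq\theta\leq(1-\eta)\lambda$, then for all $x$
$$\int_0^\infty e^{\theta s}\,W_x(\tau_V>s)\,ds\leq \frac{C_\eta}{\lambda}\qquad\mbox{and}\qquad W_x(e^{\theta\tau_V})\leq C_\eta\;,$$
where $C_\eta$ depends only on $\eta$ and $d$.
\end{lemma}
\begin{proof}
The supremum is the norm of $P^V_s$ on $L^\infty$, which by symmetry dominates its norm on $L^2$. Next, let $a=\eta/4$. The kernel $p^V(s,x,y)$ is bounded by $(2\pi as)^{-d/2}e^{-(1-a)\lambda s}$, and also by the Gaussian kernel. Take the geometric mean of these bounds with weights $1-a$ and $a$, and integrate in $y$. This gives $W_x(\tau_V>s)\leq a^{-d}e^{-(1-\eta/2)\lambda s}$, from which both inequalities follow.
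\end{proof}

In the plane we shall also use the Faber--Krahn inequality $\lambda(V)\geq c/\vert V\vert$.

\subsection{Doob transforms}
For a positive superharmonic function $h$ on $U$, let $W^h_x$ be the law of the $h$-process and $\zeta$ its lifetime (see~\cite{Bas95}). If $T$ is a stopping time and $A$ is an event prior to $T$, then
\begin{equation}\label{doob}
W^h_x(A;T<\zeta)=W_x\big(A;T<\tau;h(X_T)\big)/h(x)\;.
\end{equation}
Under $W^h_x$, the time $\tau_V$ is understood to be at most $\zeta$. Taking $h=g$ in~\eqref{doob} shows that, for every compact $L\subset U$,
\begin{equation}\label{hit}
W_x(T_L<\tau)\leq C_L\,g(x)\;.
\end{equation}

\subsection{Ultracontractivity and survival}
Let
$$m_k=\sup_{x\neq o}\frac1{g(x)}\int_{U_k}G(x,z)g(z)\,dz$$
be the largest expected time that the $g$-process spends in $U_k$.

\begin{lemma}\label{iulemma}
Let $U\subset\RR^d$ be a domain with a ground state $\varphi\in L^2$.
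\begin{enumerate}
\item[(i)] If $\beta(t)<\infty$, then $p(3t,x,y)\leq C\varphi(x)\varphi(y)$.
\item[(ii)] $U$ is intrinsically ultracontractive if and only if $\beta(t)<\infty$ for all $t>0$.
\item[(iii)] In that case $m_k\to0$, and $\sup_xW^g_x(\zeta>s)\to0$ as $s\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L\subset U$ be a closed ball centered at $o$. Outside $L$ we have $g(x)\leq C\,W_x(T_L<\tau)\leq C\varphi(x)$, since $\varphi$ is superharmonic. Hence $\min(g,1)\leq C\varphi$. Now (i) follows from
$$p(3t,x,y)\leq(2\pi t)^{-d/2}\,W_x(\tau>t)\,W_y(\tau>t)\;.$$
This gives one half of (ii). Conversely, an intrinsically ultracontractive domain also satisfies $p(t,x,y)\geq c_t\varphi(x)\varphi(y)$ (\cite{DS84}, Theorem~3.2). It follows that $\varphi$ is integrable and that $g\geq\int_1^\infty p(s,\cdot,o)\,ds\geq c\varphi$. Therefore $W_x(\tau>t)\leq C_t\varphi(x)\int\varphi\leq C_t'g(x)$.

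For (iii), note that $P_{s+u}f\leq\beta(s)\Vert P_uf\Vert_\infty\,g$ for $f\geq0$. With $f=g\indic{U_k}$, this yields $m_k\leq s+\beta(s)e^{-k}\sup_yW_y(\tau)$ for every $s>0$, and the supremum is finite by Lemma~\ref{tail}. With $f=g$, it yields $W^g_x(\zeta>1+u)\leq\beta(1)\sup_y\int_u^\infty p(r,y,o)\,dr$, which tends to $0$.
\end{proof}

\section{The area estimate}\label{areasec}

The Cranston--McConnell inequality bounds the mean lifetime of any conditioned Brownian motion in a planar set $V$ by $C\vert V\vert$. By itself it gives exponential moments only for $\theta$ of order $1/\vert V\vert$. We need to go up to $\lambda(V)$, which is much larger when $V$ is thin. The idea is to run Chung's proof~\cite{Chu84} of that inequality for the exponentially tilted process, and to come back by Jensen's inequality. For the use of Jensen's inequality to compare Green functions, see~\cite{GH08}.

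\begin{lemma}\label{area}
Let $V\subset\RR^2$ be an open set of finite area and let $h:V\to(0,\infty]$ be continuous and superharmonic. If $\eta\in(0,1)$ and $0\leq\theta\leq(1-\eta)\lambda(V)$, then
\begin{equation}\label{areaeq}
h+\theta\int_0^\infty e^{\theta s}P^V_sh\,ds\ \leq\ e^{C_\eta\theta\vert V\vert}\,h\;,
\end{equation}
where $C_\eta$ depends only on $\eta$.
\end{lemma}
\begin{proof}
Replacing $h$ by $\min(h,N)$ and letting $N\to\infty$, we may assume that $h$ is bounded. Let $u$ be the left-hand side of~\eqref{areaeq}, and let $v(x)=W_x(e^{\theta\tau_V})$ be the same expression for $h=1$. By Lemma~\ref{tail}, both functions are bounded, and $1\leq v\leq C_\eta$. Since $P^V_sh$ decreases with $s$, a direct computation gives
\begin{equation}\label{three}
e^{\theta s}P^V_su\leq u\;,\qquad e^{\theta s}P^V_sv\leq v\;,\qquad u=h+\theta\int_0^\infty P^V_su\,ds\;.
\end{equation}
In particular $u$ is continuous, and so is $v$. By the first relation, $e^{\theta s}p^V(s,x,y)u(y)/u(x)$ is the transition density of a diffusion in $V$. Call $\QQ_x$ its law and $\zeta$ its lifetime. By the third relation,
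$$\QQ_x(e^{-\theta\zeta})=1-\theta\int_0^\infty e^{-\theta s}\,\QQ_x(\zeta>s)\,ds=\frac{h(x)}{u(x)}\;.$$
Jensen's inequality then gives $u(x)\leq h(x)\exp(\theta\,\QQ_x(\zeta))$. It remains to prove that $\QQ_x(\zeta)\leq C_\eta\vert V\vert$.

Put $f=v/u$. By the second relation in~\eqref{three}, $f(X_s)\indic{\{s<\zeta\}}$ is a nonnegative supermartingale under $\QQ_x$. For $i\in\mathbb Z$, let
$$A_i=\{2^i\leq f\leq2^{i+1}\}\;,\qquad S_i=\{2^{i-1}<f<2^{i+2}\}\;.$$
The time spent in $A_i$ is covered by successive sojourns, each of which begins on entering $A_i$ and ends on leaving $S_i$ or at time $\zeta$. Between the beginnings of two consecutive sojourns, $f(X)$ makes an upcrossing of $[2^{i-1},2^i]$ or of $[2^{i+1},2^{i+2}]$. A nonnegative supermartingale makes on average at most one upcrossing of an interval $[a,2a]$. So the mean number of sojourns is at most $3$.

If $z\in A_i$, then $u\leq4C_\eta u(z)$ on $S_i$. Moreover $\theta\leq(1-\eta)\lambda(S_i)$, because $S_i\subset V$. By Lemma~\ref{tail} and the Faber--Krahn inequality, a sojourn beginning at $z$ has mean length
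$$\frac1{u(z)}\int_0^\infty e^{\theta s}P^{S_i}_su(z)\,ds\leq\frac{4C_\eta^2}{\lambda(S_i)}\leq C'_\eta\vert S_i\vert\;.$$
Since the $A_i$ cover $V$ and $\sum_i\vert S_i\vert\leq3\vert V\vert$, the proof is complete.
\end{proof}

We shall use the lemma in two forms. For $V\subset U$ and $h$ positive, continuous and superharmonic in $U$, it reads
\begin{equation}\label{gauge}
W^h_x(e^{\theta\tau_V})\leq e^{C_\eta\theta\vert V\vert}\;,\qquad\mbox{and in particular}\quad W^h_x(\tau_V)\leq C\vert V\vert\;.
\end{equation}
Taking $h=G_V(\cdot,x)$ in the component of $x$, we get
\begin{equation}\label{green}
G_V^\theta(y,x):=\int_0^\infty e^{\theta s}p^V(s,y,x)\,ds\leq e^{C_\eta\theta\vert V\vert}\,G_V(y,x)\;.
\end{equation}

\section{Intrinsic ultracontractivity in the plane}\label{iusec}

\subsection{Sorting the paths by level}
We classify the surviving paths according to the largest value of $g$ that they reach. This step makes no assumption on the area.

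\begin{lemma}\label{levels}
If $\beta(t)<\infty$, then $t_U\leq t$. In the other direction, if $0\leq\theta_k\leq(1-\eta)\lambda(U_k)$ for all integers $k\geq k_0$, then
\begin{equation}\label{sum}
\beta(t)\leq e^{k_0}+C_\eta\sum_{k\geq k_0}e^{k+1-\theta_kt}\,\sup_xW^g_x\big(e^{\theta_k\tau_{U_k}}\big)\;.
\end{equation}
\end{lemma}
\begin{proof}
Write $\sigma_k=\tau_{U_k}$. By Lemma~\ref{tail},
$$e^{-\lambda(U_k)t}\leq\sup_{x\in U_k}W_x(\sigma_k>t)\leq\beta(t)e^{-k}\;,$$
which proves the first assertion.

Fix $x\neq o$. The times $\sigma_k$ decrease with $k$ and vanish for large $k$. So on $\{\tau>t\}$, either $\sigma_{k_0}<\tau$, or $\sigma_{k+1}\leq t<\sigma_k$ for some $k\geq k_0$. We have $g(X_{\sigma_k})\geq e^{-k}$ on $\{\sigma_k<\tau\}$, so the first event has probability at most $e^{k_0}g(x)$. For the others, we use the strong Markov property at $\sigma_{k+1}$ with Lemma~\ref{tail}, and then~\eqref{doob}:
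\begin{align*}
W_x(\sigma_{k+1}\leq t<\sigma_k)&\leq e^{-\theta_kt}\,W_x\big(\sigma_{k+1}<\tau;e^{\theta_k\sigma_k}\big)\\
&\leq C_\eta e^{-\theta_kt}\,W_x\big(\sigma_{k+1}<\tau;e^{\theta_k\sigma_{k+1}}\big)\\
&\leq C_\eta e^{k+1-\theta_kt}\,g(x)\,W^g_x\big(e^{\theta_k\sigma_k}\big)\;.\qedhere
\end{align*}
\end{proof}

\subsection{Domains of finite area}

\begin{proof}[Proof of Theorem~\ref{iuthm}]
Let $t>t'>t_U$ and put $\theta_k=k/t'$. There is an $\eta>0$ such that $\theta_k\leq(1-\eta)\lambda(U_k)$ for large $k$. By~\eqref{gauge}, the general term of the series in~\eqref{sum} is at most
$$\exp\Big(k+1-\frac k{t'}\big(t-C_\eta\vert U_k\vert\big)\Big)\;.$$
The sets $U_k$ decrease to the empty set, so $\vert U_k\vert\to0$ and the series converges. Hence $\beta(t)<\infty$. By Lemma~\ref{levels}, $\beta(t)=\infty$ for $t<t_U$. A domain of finite area has discrete spectrum, so (i) follows from Lemma~\ref{iulemma}.

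For (ii), suppose that $\beta(T)<\infty$, and normalize $\varphi$ in $L^2$. Then $p(3T,x,x)\leq C\varphi(x)^2$. If $a>0$ is the spectral gap, the eigenfunction expansion and the Cauchy--Schwarz inequality give
$$\big\vert e^{\lambda(U)t}p(t,x,y)-\varphi(x)\varphi(y)\big\vert\leq Ce^{-at}\varphi(x)\varphi(y)\;,\qquad t\geq3T\;,$$
and the uniform convergence follows. Conversely, uniform convergence provides a time $t$ and a compact $L\subset U$ such that $\W^U_{x,t}(X_t\in L)\geq1/2$ for all $x$. Then $W_x(\tau>t)\leq2W_x(T_L<\tau)$, and $\beta(t)<\infty$ by~\eqref{hit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geom}]
We first check that, outside a neighborhood of $o$,
\begin{equation}\label{gk}
c\,e^{-C\kappa}\leq g\leq C\,e^{-c\kappa}\;.
\end{equation}
The lower bound is Harnack's inequality. The upper bound is a standard Agmon estimate. Let $\chi$ be a smooth function equal to $0$ near $o$ and to $1$ outside a compact subset of $U$, and let $\psi=\chi e^{\alpha\min(\kappa,N)}$. As $g$ is harmonic on the support of $\psi$, we have $\int\vert\nabla(g\psi)\vert^2=\int g^2\vert\nabla\psi\vert^2$. Since $\vert\nabla\kappa\vert\leq1/\delta$, inequality~\eqref{hardy} gives
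$$\int\frac{(g\psi)^2}{\delta^2}\leq2c_H\alpha^2\int\frac{(g\psi)^2}{\delta^2}+C\;,$$
with $C$ independent of $N$. For small $\alpha$ we conclude that $\int\chi^2g^2e^{2\alpha\kappa}\delta^{-2}<\infty$. Harnack's inequality in $B(x,\delta(x)/2)$ then yields~\eqref{gk}.

By~\eqref{hardy}, every open $V\subset U$ satisfies
\begin{equation}\label{hardylambda}
1/\lambda(V)\leq2c_H\sup_V\delta^2\;.
\end{equation}
For large $k$ we have $\kappa\geq ck$ on $U_k$, so $k/\lambda(U_k)\leq C\sup_{U_k}\delta^2\kappa$. Conversely, if $\kappa(x)$ is large, the disc $B(x,\delta(x)/2)$ lies in $U_k$ for some $k\geq c\kappa(x)$, and then $k/\lambda(U_k)\geq c\,\delta(x)^2\kappa(x)$.
\end{proof}

\subsection{Simply connected domains}\label{scsec}
Let $U\subsetneq\RR^2$ be simply connected. We recall that $\kappa/2\leq\rho(o,\cdot)\leq2\kappa$ by Koebe's theorem, and that
\begin{equation}\label{coth}
G(x,y)=\frac1\pi\log\coth\frac{\rho(x,y)}2\;.
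\end{equation}
Thus $G\geq ce^{-\rho}$ everywhere, and $G\asymp e^{-\rho}$ where $\rho\geq1$. Here the area estimate is replaced by the following theorem of Frazier, Nazarov and Verbitsky.

\begin{theorem}[\cite{FNV14}, Theorem~1.1]\label{fnv}
Let $\omega$ be a $\sigma$-finite measure, and let $N$ be a symmetric measurable kernel with values in $(0,\infty]$ such that
$$1/N(x,y)\leq a\big(1/N(x,z)+1/N(z,y)\big)\quad\mbox{for all }x,y,z\;.$$
Let $N_1=N,N_2,\ldots$ be its iterates with respect to $\omega$. If the operator with kernel $N$ has norm less than $1$ on $L^2(\omega)$, then $\sum_{j\geq1}N_j\leq N\exp(CN_2/N)$, where $C$ depends only on $a$ and on this norm.
\end{theorem}

In the unit disc, with $m(z)=1-\vert z\vert^2$, we have
$$G(z,w)=\frac1{2\pi}\log\Big(1+\frac{m(z)m(w)}{\vert z-w\vert^2}\Big)\;.$$
The kernel $N(z,w)=G(z,w)/(m(z)m(w))$ satisfies the above inequality. Indeed, $1/N(z,w)\asymp\Psi_z(\vert z-w\vert)$, where $\Psi_z(r)=r^2$ for $r\geq m(z)/4$ and $\Psi_z(r)=m(z)^2/\log(m(z)/r)$ otherwise. We have $\Psi_z(r)\leq C\Psi_z(r')$ whenever $r'\geq r/2$, and any third point is at distance at least $\vert z-w\vert/2$ from $z$ or from $w$. We carry $m$ and $N$ over to $U$ by a conformal map.

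\begin{proof}[Proof of Theorem~\ref{scthm}]
By~\eqref{coth}, $U_k$ is the complement of a closed hyperbolic disc with center $o$ and radius $k+O(1)$. We first show that, under (a), condition (b) is equivalent to $m_k\to0$. The estimate is that of Ba\~nuelos and Carroll~\cite{BC93}. If $o,x,z$ are at mutual hyperbolic distances at least $1$, then
$$\frac{G(x,z)g(z)}{g(x)}\asymp e^{\rho(o,x)-\rho(x,z)-\rho(z,o)}\asymp e^{-2\rho(z,[o,x])}\;,$$
where $[o,x]$ is the geodesic segment. The upper bound remains true if $\rho(o,x)<1$, $z\in U_k$ and $k$ is large. The points $z\in U_k$ with $\rho(x,z)<1$ contribute at most $C\sup_{U_k}\delta^2$ to the integral of either side, and this tends to $0$ by (a). Since segments increase to rays, the equivalence follows.

If $U$ is intrinsically ultracontractive, then $t_U=0$ and $m_k\to0$ by Lemmas~\ref{iulemma} and~\ref{levels}. The last sentence of the proof of Corollary~\ref{geom} applies and gives (a), and (b) follows.

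Assume now (a) and (b). By (a) and~\eqref{hardy}, the embedding of $H^1_0(U)$ in $L^2(U)$ is compact, so there is a ground state. Choose $\theta'_k$ so that the operator $\theta'_k\indic{U_k}G\indic{U_k}$ has norm $1/2$ on $L^2(U)$. The inverse of $2\theta'_k$ is the best constant in $\int_{U_k}\psi^2\leq \frac C2\int\vert\nabla\psi\vert^2$, $\psi\in H^1_0(U)$. Hence
$$\frac1{64\sup_{U_k}\delta^2}\leq\theta'_k\leq\frac{\lambda(U_k)}2\;.$$
Apply Theorem~\ref{fnv} at the pair $(x,o)$, with $\omega(dz)=\theta'_k\indic{U_k}(z)\,m(z)^2dz$. Let $I_k$ be the total time spent in $U_k$. By Kac's moment formula, $N_{j+1}/N=W^g_x\big((\theta'_kI_k)^j\big)/j!$. Thus $W^g_x(e^{\theta I_k})\leq e^{C\theta m_k}$ for $\theta=\theta'_k$, and by Jensen's inequality for all $\theta\in[0,\theta'_k]$.

Given $t>0$, put $\theta_k=3k/t$. By (a), $\theta_k\leq\theta'_k$ for large $k$. Since $\tau_{U_k}\leq I_k$ and $m_k\to0$, the series in~\eqref{sum} converges. So $\beta(t)<\infty$, and Lemma~\ref{iulemma} concludes the proof.
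\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{convsec}

In this section $U$ is a planar domain of finite area and $x_n\to x_0\in\partial U$. We write $t_*=t_*(\xx)$, $K_n=K_{x_n}$, $\W_n=\W^U_{x_n,t}$, and
$$q_n(s,y)=\frac{p(s,x_n,y)}{g(x_n)}\;,\qquad Z_n(s)=\int_Uq_n(s,y)\,dy=\frac{W_{x_n}(\tau>s)}{g(x_n)}\;.$$
Note that $P_sK_n=\int_s^\infty q_n(u,\cdot)\,du$. Since $K_n(o)=1$, Harnack's inequality shows that every subsequence of $(K_n)$ has a further subsequence converging locally uniformly to a positive harmonic function.

\subsection{The critical duration}

\begin{lemma}\label{critical}
If $t>t_*$, then $\sup_n\Vert P_tK_n\Vert_\infty<\infty$. If $t<t_*$, then $\sup_nZ_n(t)=\infty$.
\end{lemma}
\begin{proof}
Let $x=x_n$ and $V_k=\{K_n>e^k\}$. For fixed $n$, these sets decrease to $\{x\}$. On any compact subset of $U$, all but finitely many $K_n$ are uniformly bounded. Hence $\vert V_k\vert\to0$ uniformly in $n$.

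Let $t>t'>t_*$ and $\theta_k=k/t'$. Choose $\eta$, and then $k_0$, so that for all $n$ and all $k\geq k_0$
$$\theta_k\leq(1-\eta)\lambda(V_k)\qquad\mbox{and}\qquad C_\eta\vert V_k\vert\leq(t-t')/2\;,$$
with $C_\eta$ as in~\eqref{green}. For $y\neq x$, we decompose $p(s,y,x)$ into nonnegative terms:
$$p=(p-p^{V_{k_0}})+\sum_{k\geq k_0}(p^{V_k}-p^{V_{k+1}})\;.$$
Outside $V_k$ we have $G(\cdot,x)\leq e^kg(x)$. So the time integral of the first term, which is the mean of $G(\cdot,x)$ at the exit from $V_{k_0}$, is at most $e^{k_0}g(x)$. For the other terms, put $\sigma=\tau_{V_{k+1}}$. The strong Markov property, \eqref{green} and Lemma~\ref{tail} give
\begin{align*}
\int_t^\infty(p^{V_k}-p^{V_{k+1}})(s,y,x)\,ds
&\leq e^{-\theta_kt}\,W_y\big(\sigma<\tau_{V_k};e^{\theta_k\sigma}G^{\theta_k}_{V_k}(X_\sigma,x)\big)\\
&\leq C\,g(x)\exp\Big(k+1-k\,\frac{t+t'}{2t'}\Big)\;.
\end{align*}
These bounds are summable in $k$, which proves the first assertion.

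Now let $t<t'<t_*$. By Lemma~\ref{tail},
$$\Vert P_{t'}K_n\Vert_\infty\geq e^k\sup_yW_y(\tau_{V_k}>t')\geq e^{k-\lambda(V_k)t'}\;,$$
and the right-hand side is unbounded in $(k,n)$ by~\eqref{tstar}. On the other hand,
$$2\pi(t'-t)\Vert P_{t'}K_n\Vert_\infty\leq\int_UP_tK_n=\int_t^\infty Z_n(s)\,ds\leq Z_n(t)\sup_yW_y(\tau)\;.$$
So $Z_n(t)$ is unbounded.
\end{proof}

By~\eqref{hit}, $\W_n(T_L\leq t)\leq C_L/Z_n(t)$ for every compact $L\subset U$. Part (ii) of Theorem~\ref{mainthm} follows. From now on, $t>t_*$.

\begin{remark}
By Lemma~\ref{critical}, $t_*$ is the threshold for the boundedness of the sequence $Z_n(t)$. So if $U$ is bounded, Theorem~\ref{iuthm} shows that $t_U$ is the supremum of $t_*(\xx)$ over all sequences converging to a boundary point.
\end{remark}

\subsection{Convergence of the finite-dimensional distributions}

\begin{lemma}\label{local}
Suppose that $K_n\to K$, and put $q(s,y)=-\partial_sP_sK(y)$. Then $P_sK_n\to P_sK$ pointwise for every $s>0$. If $q_n$ and $q$ are extended by $0$ for $s\leq0$, then $q$ is continuous and $q_n\to q$ locally uniformly on $\RR\times U$. For $s,u>0$ we have
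$$q(s,\cdot)>0\;,\qquad P_uq(s,\cdot)=q(s+u,\cdot)\;,\qquad\int_0^\infty q(r,\cdot)\,dr=K\;.$$
\end{lemma}
\begin{proof}
Fix $y\in U$ and $\epsilon,\alpha>0$. Let $L\subset U$ be compact, let $D$ be a relatively compact open subset of $U$ containing $L$, $y$ and $o$, and put $\sigma=\tau_D$. Let $h$ be $K$, or $K_n$ with $n$ large. If $\zeta>\sigma+\epsilon$, then after time $\sigma$ the $h$-process either visits $L$ or survives for a time $\epsilon$ in $U\setminus L$. By~\eqref{doob}, \eqref{hit} and~\eqref{gauge},
$$W^h_y(\zeta>\sigma+\epsilon)\leq C_{L,y}\,W_y\big(g(X_\sigma)\big)+C\,\vert U\setminus L\vert/\epsilon\;.$$
The function $y\mapsto W_y(g(X_\sigma))$ is the harmonic function $g-G_D(\cdot,o)$, and it tends to $0$ as $D$ increases to $U$. We can therefore choose $L$, and then $D$, so that
\begin{equation}\label{late}
W^h_y(\zeta>\sigma+\epsilon)\leq\alpha
\end{equation}
for $h=K$ and for $h=K_n$ with $n$ large. For $s>\epsilon$, this gives $P_sK_n(y)\leq P^D_{s-\epsilon}K_n(y)+\alpha K_n(y)$. Hence
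$$\limsup_nP_sK_n(y)\leq P_{s-\epsilon}K(y)+\alpha K(y)\;.$$
Letting $\epsilon$ and $\alpha$ tend to $0$ and using Fatou's lemma, we get $P_sK_n(y)\to P_sK(y)$.

Extend $P_sK_n$ by $K_n$ for $s\leq0$. Once $x_n$ is outside the closure of $D$, this is a solution of the heat equation in $\RR\times D$, and it is bounded by $K_n$. So its time derivative $-q_n$ converges locally uniformly as well.

The identity $P_uP_sK=P_{s+u}K$ gives $P_uq(s,\cdot)=q(s+u,\cdot)$ for almost every $s$, and then for every $s>0$ by continuity and the semigroup property. The $K$-process has a finite lifetime by~\eqref{gauge}, so $P_sK\to0$ as $s\to\infty$, and $\int_0^\infty q(r,\cdot)\,dr=K$. Finally, by~\eqref{late} with $\alpha<1$, there is a point $z$ with $W^K_z(\zeta\leq\epsilon)>0$, that is, $P_\epsilon K(z)<K(z)$. So $q(s,z)>0$ for some $s<\epsilon$, and $q$ is positive at all later times. As $\epsilon$ is arbitrary, $q>0$.
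\end{proof}

\begin{proposition}\label{fdd}
Suppose that $K_n\to K$. For $s\in(0,t]$, the law of $X_s$ under $\W_n$ converges in total variation to the law with density
\begin{equation}\label{entrance}
e(s,y)=\frac{q(s,y)\,W_y(\tau>t-s)}{Z(t)}\;,\qquad\mbox{where }Z(t)=\int_Uq(t,z)\,dz\;.
\end{equation}
The law of the whole path $(X_u)_{u\geq s}$ also converges in total variation.
\end{proposition}
\begin{proof}
For $r>t_*$, Lemmas~\ref{critical} and~\ref{local} and bounded convergence give
$$\int_r^\infty Z_n(u)\,du=\int_UP_rK_n\ \longrightarrow\ \int_UP_rK=\int_r^\infty Z(u)\,du<\infty\;.$$
By Lemma~\ref{local}, $Z(u)=\int q(s,y)W_y(\tau>u-s)\,dy$ for $0<s\leq u$. So $Z$ is positive and nonincreasing, and it is finite and continuous on $(t_*,\infty)$. The functions $Z_n$ are nonincreasing too, and therefore $Z_n(t)\to Z(t)$.

The density of $X_s$ under $\W_n$ is $q_n(s,y)W_y(\tau>t-s)/Z_n(t)$. It converges pointwise to $e(s,y)$, which has integral $1$, so Scheff\'e's lemma applies. The last assertion holds because the conditional law of $(X_u)_{u\geq s}$ given $X_s$ does not depend on $n$.
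\end{proof}

Conversely, suppose that $\W_n$ converges weakly. Then the densities~\eqref{entrance} are the same for all subsequential limits $K$ of $(K_n)$. They determine $q(s,\cdot)/Z(t)$ for $s<t$, hence for all $s$. Integrating in $s$, they determine $K/Z(t)$, and so $K$, because $K(o)=1$. Thus $(K_n)$ converges.

\subsection{Tightness}
Proposition~\ref{fdd} shows that any weak limit is neat. To complete the proof of Theorem~\ref{mainthm}, it remains to establish the following.

\begin{proposition}
Suppose that $K_n\to K$. The sequence $(\W_n)$ is tight if and only if $\xx$ is direct.
\end{proposition}
\begin{proof}
Let $S_\epsilon=\tau_{B(x_0,\epsilon)}$. In view of Proposition~\ref{fdd}, tightness is equivalent to
\begin{equation}\label{tight}
\lim_{s\to0}\limsup_n\W_n(S_\epsilon\leq s)=0\qquad\mbox{for every }\epsilon>0\;.
\end{equation}
For every $s>0$ and every compact $L\subset U$, we claim that
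\begin{equation}\label{two}
\inf_{L'}\limsup_n\W_n(T_{L'}>s)=0\qquad\mbox{and}\qquad\lim_{u\to0}\limsup_n\W_n(T_L\leq u)=0\;,
\end{equation}
where $L'$ runs over the compact subsets of $U$. The first relation follows from Proposition~\ref{fdd}. For the second, let $L_1\subset U$ be a compact neighborhood of $L$. For small $u$, a Brownian path started in $L$ stays in $L_1$ up to time $u$ with probability at least $1/2$. Hence
$$\W_n(T_L\leq u)\leq\frac2{Z_n(t)}\int_{L_1}q_n(u,y)\,dy\;,$$
and we conclude by Lemma~\ref{local}, since $q(0,\cdot)=0$.

We have
$$\{S_\epsilon<T_L\}\subset\{S_\epsilon\leq s\}\cup\{T_L>s\}\;,\qquad\{S_\epsilon\leq s\}\subset\{S_\epsilon<T_L\}\cup\{T_L\leq s\}\;.$$
So by~\eqref{two}, condition~\eqref{tight} is equivalent to~\eqref{direct} with $\W_n$ in place of $W^g_{x_n}$.

To compare these two laws, let $L_0\subset U$ be a compact neighborhood of $o$, let $T=T_{L_0}$, and take $n$ large. On the events prior to $T$ and contained in $\{T<t\}$, the density of $\W_n$ with respect to $W^g_{x_n}$ is
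$$\frac{W_y(\tau>t-r)}{Z_n(t)\,g(y)}\Big\vert_{y=X_T,\ r=T}\;.$$
It lies between two positive constants that depend on $L_0$ but not on $n$. The event $\{S_\epsilon<T_L\}$ is prior to $T$ whenever $L\supset L_0$. Finally, if $L_0$ is large, then $\{T\geq t\}$ has small probability under both laws, by~\eqref{two} and~\eqref{gauge} respectively. Hence the two versions of~\eqref{direct} are equivalent.
\end{proof}

\subsection{Jordan domains}

\begin{proof}[Proof of Corollary~\ref{jordan}]
Let $f$ be a conformal map from the unit disc onto $U$ with $f(0)=o$. By Carath\'eodory's theorem, it extends to a homeomorphism of the closures. Put $z_0=f^{-1}(x_0)$. As $x\to x_0$, the function $K_x\circ f$ tends to the Poisson kernel at $z_0$.

In the disc, Brownian motion started at $z$ near $z_0$ leaves $B(z_0,\epsilon)$ before being killed with probability at most $C_\epsilon(1-\vert z\vert)$, and $g(z)\asymp1-\vert z\vert$. By~\eqref{doob}, the $g$-process does so before hitting $\{\vert w\vert\leq1-r\}$ with probability at most $C_\epsilon r$. By conformal invariance, every sequence tending to $x_0$ is direct. It remains to compare $t_*$ with $\Theta$.

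By~\eqref{coth}, $V=\{K_x>e^k\}$ is a hyperbolic disc with center $x$, whose radius $R$ satisfies $\log\coth(R/2)=\pi e^kg(x)$. Suppose first that $R<1$. Then $V\subset B(x,CR\delta(x))$ and $R\leq C\exp(-ce^{k-\rho(o,x)})$. Hence
$$k/\lambda(V)\leq C\delta(x)^2\,k\exp\big(-ce^{k-\rho(o,x)}\big)\leq C\delta(x)^2\big(1+\rho(o,x)\big)\;.$$
The middle term tends to $0$ as $k\to\infty$ for fixed $x$, so only the points $x$ close to $x_0$ matter in~\eqref{tstar}.

Suppose next that $R\geq1$. Then $R=\rho(o,x)-k+O(1)$. Every $y\in V$ satisfies $\rho(o,y)\geq k-C$ and
$$\vert f^{-1}(x)-f^{-1}(y)\vert^2\leq4e^{\rho(x,y)-\rho(o,x)-\rho(o,y)}\leq Ce^{-2k}\;.$$
So $V$ is close to $x_0$ when $x$ is and $k$ is large. By~\eqref{hardylambda},
$$k/\lambda(V)\leq32\sup_{y\in V}\delta(y)^2\big(\rho(o,y)+C\big)\;.$$
Together, the two cases give $t_*(\xx)\leq C\Theta$ for every sequence $\xx$ tending to $x_0$.

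Conversely, for $k=\lfloor\rho(o,x)-C\rfloor$ we have $V\supset B(x,\delta(x)/2)$, so that $k/\lambda(V)\geq c\,\delta(x)^2k$. A sequence along which $\delta^2\kappa\to\Theta$ thus has $t_*(\xx)\geq c\Theta$. The corollary now follows from Theorem~\ref{mainthm}.
\end{proof}

\section{Higher dimensions}\label{highsec}

We now prove Theorem~\ref{highdim}. Multiplying a domain by a cube does not change whether it is intrinsically ultracontractive, so it is enough to take $d=3$. The domain is a long horn, which takes an infinite time to descend, together with a family of shortcuts. Stretching one coordinate changes which of the two routes is cheaper. This is in the spirit of Lyons's examples on the instability of the Liouville property~\cite{Lyo87}.

\subsection{The domain}
Let $M=30$, $w_j=(100M^2\,j\,2^j)^{-1}$ and $a_j=2^j/w_j$. Note that $a_j\asymp j4^j$, that $a_{j+1}\leq8a_j$, that $\sum_{i<j}a_i\leq a_j$, and that $w_j^{-2}\asymp ja_j$. We write $\xi$ for the first coordinate. Put
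\begin{align*}
H_0&=(0,2)\times(-2,2)\times(-1,1)\;,\qquad o=(1,0,0)\;,\\
H_j&=[2^j,2^{j+1})\times(-M^2w_j,M^2w_j)\times(-w_j,w_j)\;,\qquad j\geq1\;,\\
S_j&=\Lambda_j+(-Mw_j,Mw_j)^3\;,\qquad j\geq2\;,
\end{align*}
where $\Lambda_j$ is the broken line through $(2,1-2^{-j},0)$, $(2^j,1-2^{-j},0)$ and $v_j=(2^j,0,0)$. The shortcuts $S_j$ are disjoint, and $S_j$ joins the base $H_0$ to the point $v_j$ of the horn. Let $U$ be the union of all these sets, and let $\Phi$ multiply the third coordinate by $M^2$.

The domain $U$ has finite volume, and its complement has the density property stated in Theorem~\ref{highdim}. It follows by the Markov property that, for $r\leq1$,
\begin{equation}\label{layer}
\sup_xW_x\big(\tau>s\mbox{ and }\delta(X_u)\leq r\mbox{ for all }u\leq s\big)\leq2e^{-cs/r^2}\;.
\end{equation}

By the \textit{thickness} of a tube we mean half the smaller side of its cross-section. The shortcut $S_j$ has thickness $Mw_j$ both in $U$ and in $\Phi U$. The piece $H_j$ has thickness $w_j$ in $U$ and $M^2w_j$ in $\Phi U$. In either domain $\vert\nabla\log g\vert\leq3/\delta$ away from $o$, so $g\geq ce^{-3\kappa}$. Let $y$ be a point on the axis of a tube, within distance $2$ of $v_j$ along the axes. Following the shortcut in $U$ and the horn in $\Phi U$, we get
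\begin{equation}\label{lower}
g(y)\geq e^{-3a_j/M-o(a_j)}\ \mbox{ in }U\;,\qquad g(y)\geq e^{-3a_j/M^2-o(a_j)}\ \mbox{ in }\Phi U\;.
\end{equation}

\subsection{Two lemmas}
A \textit{gate} is a box cut from one of the tubes between two values of $\xi$, whose four lateral faces lie in the boundary of the domain, and one of whose ends is chosen as the entrance. A \textit{run} is a passage of the path from the entrance to the other end, inside the box and before time $\tau$.

\begin{lemma}\label{gate}
In $U$ or in $\Phi U$, consider a gate with thickness $w$ and length $\ell\geq20w$. Let $y$ be the center of its entrance. For all $x$ and all $s>0$,
\begin{align*}
W_x(\mbox{there is a run})&\leq Ce^{-\ell/w}\,g(x)/g(y)\;,\\
W_x(\mbox{there is a run lasting less than }s)&\leq Ce^{-\ell^2/(8s)}\,g(x)/g(y)\;.
\end{align*}
\end{lemma}
\begin{proof}
Of the two cross-sections at distances $3w$ and $9w$ from the entrance, choose one, $\Gamma$, at distance at least $3w$ from $x$. Consider the two cross-sections at distance $2w$ from $\Gamma$. On them, the boundary Harnack principle in a box (\cite{Bas95}, Chapter~III) gives $W_\cdot(T_\Gamma<\tau)\leq Cg/g(y)$. A path from $x$ must hit one of them before $\Gamma$, and $g$ is superharmonic. So the same bound holds at $x$.

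An \textit{attempt} begins when the path hits $\Gamma$, and stops when it reaches an end of the box or is killed. If $z\in(-w,w)$ is the coordinate in the thin direction, the functions $e^{\pm\xi/w}\cos(z/w)$ are harmonic, and $\cos(z/w)>1/2$. So an attempt reaches an end at distance $r$ with probability at most $2e^{-r/w}$. In particular it is killed with probability at least $1/2$, and the mean number of attempts is at most $2W_x(T_\Gamma<\tau)$. Every run contains an attempt that reaches the far end. A given attempt does so with probability at most $2e^{9-\ell/w}$. By the reflection principle, it does so within time $s$ with probability at most $e^{-\ell^2/(8s)}$.
\end{proof}

The second lemma is the box argument of Bass and Burdzy (see~\cite{BB92,Aik15}). For $N\subset U$, let $\pi^N_t(x)$ be the $W_x$-probability of staying in $N$ up to time $t$.

\begin{lemma}\label{box}
If $Ag\geq\delta^b$ on $N$ for some $A,b>0$, then $\pi^N_t\leq C_{t,b}\,Ag$.
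\end{lemma}
\begin{proof}
Let $t_l=\frac t2\sum_{i=1}^li^{-2}$, and let $r_l$ be the supremum of $\pi^N_{t_l}/(Ag)$ over $\{Ag\geq2^{-l}\}$. Then $r_0\leq1$. Suppose that $2^{-l}\leq Ag(x)<2^{1-l}$, and stop the path when $Ag$ reaches $2^{1-l}$. Until then, a path in $N$ satisfies $\delta\leq2^{(1-l)/b}$. By~\eqref{layer} and the superharmonicity of $g$,
$$\pi^N_{t_l}(x)\leq2\exp(-ct\,4^{l/b}l^{-2})+r_{l-1}Ag(x)\;.$$
So $r_l\leq r_{l-1}+2^{l+1}\exp(-ct\,4^{l/b}l^{-2})$, and the sequence $(r_l)$ is bounded. As $t_l\leq t$, the lemma follows.
\end{proof}

\subsection{The domain $U$ is intrinsically ultracontractive}
We use two families of gates, indexed by $j\geq j_1$, where $j_1$ is large enough for Lemma~\ref{gate} to apply.

The first family consists of the parts $2^j+1\leq\xi\leq2^{j+1}-1$ of the pieces $H_j$, taken in both directions. By~\eqref{lower}, a run through such a gate has probability at most
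$$C\exp\big(-a_j+24a_j/M+o(a_j)\big)\,g(x)\;.$$

The second family consists of the parts $2+Mw_j\leq\xi\leq2+d_j$ of the shortcuts, entered from the side of the base. At the center of the entrance we have $\kappa\leq C\log(1/w_j)$, so $g\geq cw_j^{b_0}$ for some $b_0$. We take $d_j=(b_0+1)Mw_j\log(1/w_j)$. A run then has probability at most $Cw_j\,g(x)$.

Summing over $j$, the probability of a run through some gate is at most $Cg(x)$. Consider now a path that makes no run. If it starts in $H_j\cup S_j$ with $j>j_1$, then until it reaches $H_0$ it stays in
$$N_j=H_{j-1}\cup H_j\cup H_{j+1}\cup S_j\cup S_{j+1}\;.$$
After reaching $H_0$, or from the start if it begins in $H_j$ or $S_j$ with $j\leq j_1$, it stays in the union $N_0$ of the sets $H_i$ and $S_i$ with $i\leq j_1+1$ and of the sets $S_i\cap\{\xi<2+d_i\}$ with $i>j_1+1$.

On $N_0$ we have $\kappa\leq C+C\log(1/\delta)$. So $\pi^{N_0}_t\leq C_tg$ by Lemma~\ref{box}. On $N_j$ we have $\kappa\leq Ca_j+C\log(1/\delta)$ and $\delta\leq Cw_j$. So by Lemma~\ref{box} and~\eqref{layer},
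$$\pi^{N_j}_{2t}\leq\pi^{N_j}_t\,\sup\pi^{N_j}_t\leq C_t\,e^{Ca_j-ctja_j}\,g\leq C'_t\,g\;,$$
uniformly in $j$. If a path survives up to time $3t$ without a run, then it stays in $N_j$ up to time $2t$, or else it stays in $N_0$ for a time $t$ from time $0$ or from time $T_{H_0}$. Since $W_x(T_{H_0}<\tau;g(X_{T_{H_0}}))\leq g(x)$, we obtain $\beta(3t)<\infty$ for every $t>0$. By Lemma~\ref{iulemma}, $U$ is intrinsically ultracontractive.

\subsection{The domain $\Phi U$ is not}
We now work in $\Phi U$, with gates that are entered from the side away from the base. Outside the base $g$ is bounded. So by~\eqref{doob}, the bounds of Lemma~\ref{gate} hold for $W^g_x$ without the factor $g(x)$.

Let $E_j$ be the event that there is a run through the part $3\leq\xi\leq2^j-1$ of the $j$-th shortcut. Let $F_j$ be the event that there is a run lasting less than $\epsilon/j$ through the part $2^j+1\leq\xi\leq2^{j+1}-1$ of the horn. By~\eqref{lower}, uniformly in $x$,
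$$W^g_x(E_j)\leq Ce^{-a_j/M+3a_j/M^2+o(a_j)}\;,\qquad W^g_x(F_j)\leq Ce^{-ca_j/\epsilon+Ca_j}\;.$$
For small $\epsilon$ both bounds are summable. Hence there is a $j_2$ such that, with probability at least $1/2$, none of the events $E_j$, $F_j$ with $j\geq j_2$ occurs.

Start the $g$-process at $v_n$. It ends at $o$. If it runs through no shortcut of index at least $j_2$, it must run through each of the pieces of the horn with index $j_2\leq j<n$. Therefore
$$W^g_{v_n}\Big(\zeta\geq\epsilon\sum_{j_2\leq j<n}\frac1j\Big)\geq\frac12\;.$$
The sum tends to infinity with $n$. By Lemma~\ref{iulemma}~(iii), $\Phi U$ is not intrinsically ultracontractive, and Theorem~\ref{highdim} is proved.

\end{document}
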